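\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{An irregular elliptic surface of degree $15$ \\ in the projective fourspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\OO{\mathcal O}
\def\II{\mathcal I}
\def\EE{\mathcal E}
\def\FF{\mathcal F}
\def\LL{\mathcal L}
\def\VV{\mathcal V}
\def\WW{\mathcal W}
\def\H{\mathrm H}
\def\h{\mathrm h}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Ext}{Ext}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\section{Introduction}
In this paper we construct a smooth irregular properly elliptic surface of degree~$15$ in~$\P^4$. We also determine all smooth surfaces that share the invariants of the irregular elliptic surfaces of degree~$12$ found by Abo and Ranestad~\cite{ar}.

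Smooth surfaces in~$\P^4$ that are not of general type form finitely many families~\cite{ep}, and irregular examples are rare. The published ones are the elliptic quintic scrolls, the elliptic conic bundles~\cite{ads}, the abelian and bielliptic surfaces of degrees~$10$ and~$15$~\cite{hm,serrano,adhpr1,adhpr2}, and the surfaces of~\cite{ar}. Only the last of these have Kodaira dimension one. They are minimal, with $d=12$, $\pi=13$, $p_g=3$ and $q=1$. As far as we know, no properly elliptic surface of degree greater than~$12$ in~$\P^4$, regular or not, has appeared in print (see \cite{dp,ds,popescu}).

Our main result, Theorem~\ref{th:main}, gives a properly elliptic surface with
\[
 d=15,\qquad \pi=19,\qquad p_g=2,\qquad q=1,\qquad K^2=-3 .
\]
So the family of Abo and Ranestad is not the only family of irregular properly elliptic surfaces in~$\P^4$, and such surfaces need not be minimal. The new surface is not a pull-back under a finite self-map of~$\P^4$ of degree greater than one, because $15$ is squarefree.

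The construction uses neither monads nor liaison. An elliptic sextic in~$\P^4$ with a suitable symmetry of order three is residual to two lines in an intersection of three quadrics. We write down a family of such sextics over an elliptic curve, show that its total space is smooth, and determine its degenerate fibres. Two of these are double plane cubics. By intersecting the surface with the plane of one of them, we show that the map to~$\P^4$ has only finitely many double points. The double point formula then shows that it has none. The computations reduce to a few explicit identities between functions on the base curve.

Our second result, Theorem~\ref{th:twelve}, concerns degree~$12$. We show that every smooth surface with the invariants of~\cite{ar} is a complete intersection in a $\P^3$-bundle over an elliptic curve, and that these surfaces form a single family, of dimension~$47$. This settles the two problems left open at the end of~\cite{ar}. Every such surface has $\h^1\II_X(2)=1$, as conjectured there, and every such surface comes from a rank three vector bundle on~$\P^4$.

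\section{Preliminaries}
We work over~$\C$. This section collects the general results that we use, and describes the curves from which the surface is built.

\subsection{Notation and standard facts}
For a smooth projective surface~$X$ with a morphism $\psi:X\to\P^4$, we write $H$ for the pull-back of a hyperplane and $K$ for the canonical class. We put $d=H^2$, $\chi=\chi(\OO_X)$ and $2\pi-2=H^2+H\cdot K$.

Let $\varphi:Y\to B$ be a relatively minimal elliptic fibration with multiple fibres $m_iQ_i$. Then $12\chi$ is the sum of the Euler numbers of the fibres, and
\begin{equation}\label{eq:canonical}
 K_Y=\varphi^*(K_B+\LL)+\sum(m_i-1)Q_i,\qquad \deg\LL=\chi .
\end{equation}
If $\chi>0$, then $q(Y)$ is the genus of~$B$ (see \cite[Chapter~V]{bhpv}).

A point of the blow-up of $X\times X$ along the diagonal determines a subscheme of length two in~$X$. Let $Z(\psi)$ be the set of points for which $\psi$ maps this subscheme to a reduced point. It is the zero locus of a section of a rank four bundle whose top Chern number is
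\begin{equation}\label{eq:dpf}
 d^2-10d-5H\cdot K-2K^2+12\chi
\end{equation}
(see \cite[\S9.3]{fulton}). An isolated zero contributes positively to this number, so we have the following criterion.

\begin{prop}\label{th:dpf}
If $Z(\psi)$ is finite and the number~\eqref{eq:dpf} is zero, then $\psi$ is an embedding.
\end{prop}

\subsection{Sextic curves on three quadrics}
Write the coordinates of~$\P^4$ as $x=(x_0,x_1)$, $y=(y_0,y_1)$ and~$z$. Let $G=\Z/3$ act by $(x,y,z)\mapsto(\omega x,\omega^2y,z)$, where $\omega$ is a primitive cube root of unity. Let $\rho$ be the projection $(x,y,z)\mapsto([x],[y])\in\P^1\times\P^1$, which is defined where $x\ne0$ and $y\ne0$.

\begin{df}
A \emph{datum} consists of quadratic forms $f(x)$ and $g(y)$, linear forms $k(x)$ and $l(y)$, a bilinear form $m(x,y)$ and a scalar~$c$. It defines three $G$-invariant quadrics
\begin{equation}\label{eq:quadrics}
 f(x)=z\,l(y),\qquad g(y)=z\,k(x),\qquad m(x,y)=cz^2,
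\end{equation}
and the form $\Phi=mkl-cfg$ of bidegree $(2,2)$. The datum is \emph{split} if there are bases $x_\pm$ and $y_\pm$ of the linear forms in $x$ and in~$y$ such that
\[
 f=x_+x_-,\qquad g=y_+y_-,\qquad m=\lambda x_+y_-+\mu x_-y_+ .
\]
In this case we write
\[
 k=\gamma x_++\varepsilon x_-,\qquad l=\alpha y_++\beta y_-,\qquad S=\lambda\alpha\varepsilon+\mu\beta\gamma-c,
\]
and we denote by $\delta$ the product of the determinants of the two bases.
\end{df}

For a binary linear form~$n$ with coefficients $(n_0,n_1)$, put $n^\perp=(n_1,-n_0)$. Direct substitution shows that a split datum satisfies
\begin{equation}\label{eq:brackets}
\begin{aligned}
 \det m&=-\lambda\mu\delta, & f(k^\perp)&=-\gamma\varepsilon\disc f,\\
 A:=-m(k^\perp,l^\perp)-c\delta&=S\delta, & g(l^\perp)&=-\alpha\beta\disc g .
\end{aligned}
\end{equation}

Let $\Delta$ be the discriminant of forms of bidegree $(2,2)$. It has degree~$12$, and linear substitutions in $x$ and~$y$ multiply it by the twelfth powers of their determinants. If $\Delta$ has a simple zero on a one-parameter family of such forms, then the corresponding fibre is irreducible with one node, and the total space is smooth along it (cf.\ \cite[Chapter~1]{gkz}).

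\begin{lem}\label{th:disc}
For a split datum put $P=c\,\det(m)\,f(k^\perp)\,g(l^\perp)$. Then, with $\Delta$ suitably normalized,
\[
 \Delta(\Phi)=P^3(A^3-27P).
\]
\end{lem}
\begin{proof}
We may assume that $\alpha\beta\gamma\varepsilon\neq0$. Put $P_0=-c$, $P_1=\lambda\alpha\varepsilon$, $P_2=\mu\beta\gamma$ and $\varpi=P_0P_1P_2$. Then $S=P_0+P_1+P_2$ and $P=\varpi\delta^3$. In the affine coordinates $\xi=\gamma x_+/\varepsilon x_-$ and $\eta=\alpha y_+/\beta y_-$, the form $\alpha\beta\gamma\varepsilon\Phi$ becomes
\[
 (P_1\xi+P_2\eta)(\xi+1)(\eta+1)+P_0\xi\eta .
\]
Its discriminant with respect to~$\eta$ is the quartic
\[
 (P_1\xi^2+S\xi+P_2)^2-4P_1P_2\,\xi(\xi+1)^2,
\]
whose classical invariants are $I=S(S^3-24\varpi)$ and $J=-2(S^6-36S^3\varpi+216\varpi^2)$. Hence $4I^3-J^2=6912\,\varpi^3(S^3-27\varpi)$. Returning to $\Phi$ and the original coordinates multiplies this by~$\delta^{12}$.
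\end{proof}

Now let the coefficients of the datum be holomorphic functions on a smooth curve~$T$. Assume that at a general point of~$T$ the datum is split and $\Delta(\Phi)\ne0$. Let $X'\subset T\times\P^1\times\P^1$ be the closure of the union of the general curves $\Phi=0$. Let $W$ be the open set obtained from $X'$ by removing its singular points and all fibre components on which $fgkl$ vanishes identically.

\begin{lem}\label{th:cover}
The equations $z=f(x)/l(y)=g(y)/k(x)$ define an \'etale $G$-cover $X_W\to W$, which is a closed subscheme of $\rho^{-1}(W)\subset T\times\P^4$. It satisfies~\eqref{eq:quadrics}, and its general fibre over~$T$ is a smooth elliptic curve of degree~$6$.
\end{lem}
\begin{proof}
Consider a general fibre of~$X'$. By Lemma~\ref{th:disc}, none of $\alpha,\beta,\gamma,\varepsilon,\lambda,\mu,c$ is zero. On the line $x_\pm=0$ the form $\Phi$ is a nonzero multiple of $y_\pm l$, and on the line $l=0$ it is a nonzero multiple of~$f$. So the divisor of $f/l$ on the fibre is the sum of the two points $x_+=y_+=0$ and $x_-=y_-=0$. By symmetry $g/k$ has the same divisor.

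On~$W$ neither quotient has vertical zeros or poles. They are therefore regular sections of $\OO(2,-1)$ and $\OO(-1,2)$ with the same divisor. Choose local representatives $\hat x,\hat y$ on~$W$, and write a point of $\rho^{-1}(W)$ as $(r\hat x,\hat y,z)$. The equations say that $r^3$ equals a given unit, and they then determine~$z$. This is an \'etale $G$-cover, and $m=cz^2$ follows from $\Phi=0$.

The cover trivializes $\OO(1,-1)$, which is a nontrivial bundle of degree zero on a smooth curve of bidegree $(2,2)$. So its general fibre is connected, of genus one and of degree $3\cdot2=6$.
\end{proof}

We call a point of~$T$ \emph{good} if $f,g,k,l$ are nonzero there and $\Delta$, applied to a local equation of~$X'$, vanishes to order at most one. Near a good point $W=X'$, so $X_W$ is smooth and proper over~$T$. Its fibre is a smooth sextic if $\Delta\ne0$. Otherwise it is a connected \'etale triple cover of a nodal rational curve, that is, a fibre of type~$I_3$.

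\section{A construction in degree $15$}
\begin{thm}\label{th:main}
There is a smooth properly elliptic surface in~$\P^4$ with
\[
 d=15,\qquad \pi=19,\qquad p_g=2,\qquad q=1,\qquad K^2=-3 .
\]
It is fibred in sextics over an elliptic curve. It has two double fibres, supported on plane cubics, and three $(-1)$-curves, which are lines.
\end{thm}

\noindent{\bf Construction.}
Let $B$ be the smooth projective model of the curve
\begin{equation}\label{eq:B}
 s^2-2(t^2+13)s+288=0 .
\end{equation}
It has genus one. The function $t$ has simple poles at two points $o$ and~$p$, with $s\sim144/t^2$ at~$o$ and $s\sim2t^2$ at~$p$. Put
\begin{equation}\label{eq:ae}
 a=\frac{17-3t-s}{t-3},\qquad e=\frac{15t-3-s}{3(t-5)} .
\end{equation}
In the coordinates $(t,s)$ let $b_1=(5,4)$ and $b_2=(3,36)$. The polar divisors of $e$ and~$a$ are $b_1+p$ and $b_2+p$ respectively. We have $a(b_1)=e(b_2)=-1$, $a(o)=-3$ and $e(o)=5$, and
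\begin{align}
 (t-3)a-3(t-5)e+18t-20&=0,\label{eq:R1}\\
 2ae+(t-1)a+(t-3)e-2t+10&=0.\label{eq:R2}
\end{align}
Consider the datum with $c=1$ and
\begin{align*}
 f&=(t-3-a)x_0^2+(2t-12)x_0x_1+(t-1+e)x_1^2,\\
 g&=(t-3+a)y_0^2+(2t-8)y_0y_1+(t-1+3e)y_1^2,\\
 k&=(3t-6)x_0+(t+2)x_1,\\
 l&=(t-4)y_0-ty_1,\\
 m&=ax_0y_0+x_0y_1+x_1y_0+ex_1y_1 .
\end{align*}
Put $D=\det m=ae-1$. Then
\begin{equation}\label{eq:transform}
 f(y_0+ey_1,\,-ay_0-y_1)=-D\,g(y),
\end{equation}
because the difference of the two sides is $m(y,y)$ times the left side of~\eqref{eq:R2}.

The datum is split at a general point of~$B$. Indeed, write $f=x_+x_-$ and $m=x_+n_-(y)+x_-n_+(y)$. The left side of~\eqref{eq:transform} equals $-\disc(f)\,n_+n_-$, so $n_+n_-$ is proportional to~$g$. Comparing with~\eqref{eq:brackets}, we get $\delta=-\disc f$, and hence $\disc g=\disc f$.

Let $\Phi_{00}$ be the coefficient of $x_0^2y_0^2$ in~$\Phi$. Expanding gives
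\begin{align*}
 f(k^\perp)&=4t^3-8t^2+88t-192-(t+2)^2a+9(t-2)^2e,\\
 g(l^\perp)&=4t^3-28t^2+56t-16+t^2a+3(t-4)^2e,\\
 m(k^\perp,l^\perp)&=2t^2-4t+8-t(t+2)a+3(t-2)(t-4)e,\\
 \Phi_{00}&=a^2+3(t-2)(t-4)a-(t-3)^2 .
\end{align*}
Substituting~\eqref{eq:ae} and reducing modulo~\eqref{eq:B}, one finds $\disc f=4(a-3e-16t+38)$ and
\begin{equation}\label{eq:ids}
 f(k^\perp)=DR,\qquad g(l^\perp)=DR',\qquad A=DU,\qquad \Phi_{00}=DN,
\end{equation}
where
\[
 R=\frac{36(s-t-8)}{s},\qquad R'=-\frac{12(s+3t-18)}{s},\qquad U=\frac{12(15-2s)}{s},
\]
\[
 N=9-a-\frac{13t}{2}+\frac{90}{s}=-\frac{9\bigl(s(t^2-7t+4)-20t+124\bigr)}{2s(t-3)} .
\]
By Lemma~\ref{th:disc},
\begin{equation}\label{eq:Delta}
 \Delta(\Phi)=D^{12}(RR')^3\Theta,\qquad\text{where }\Theta=U^3-27RR' .
\end{equation}

We define $X\subset B\times\P^4$ to be the closure of the union of the sextics that Lemma~\ref{th:cover} attaches to the general points of~$B$. Let $\varphi:X\to B$ and $\psi:X\to\P^4$ be the projections.

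\begin{proof}[Proof of Theorem~\ref{th:main}]
We show that $X$ is smooth with the stated invariants, and that $\psi$ is an embedding. The first step is to locate the zeros of the functions above.

\begin{lem}\label{th:zeros}
\leavevmode
\begin{enumerate}
\item[(a)] The zeros of $R$, the zeros of $R'$, and the zeros of $N$ other than~$b_1$ form three disjoint triples $Z_R$, $Z_{R'}$ and~$Z_N$. All these zeros are simple. Each triple is a Galois orbit over~$\Q$ on which $t$ has degree three.
\item[(b)] None of $D$, $U$ and $\disc f$ vanishes at a point of $Z_R\cup Z_{R'}$. The functions $D$ and $\disc f$ have no common zero.
\item[(c)] The function $\Theta$ has a pole of order six at~$o$ and six simple zeros. The product $RR'\Theta$ is regular and nonzero at $b_1$, $b_2$ and~$p$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The functions $R$ and $R'$ have polar divisor~$3o$. The function $N$ has polar divisor $b_2+p+2o$ and vanishes at~$b_1$. Eliminating~$s$, we find that the three triples are given by
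\[
\begin{array}{lll}
 Z_R:& s=t+8,& 2t^3+15t^2+10t-144=0,\\[2pt]
 Z_{R'}:& s=18-3t,& 2t^3-9t^2-10t+48=0,\\[2pt]
 Z_N:& s=4(5t-31)/(t^2-7t+4),& 5t^3-62t^2+235t-274=0 .
\end{array}
\]
These cubics are pairwise non-proportional, and they are irreducible because they have no roots modulo~$7$.

(b) On $Z_R$ and on $Z_{R'}$, the functions $sU$ and $(t-3)(t-5)D$ are given by nonzero rational polynomials in~$t$ of degree at most two. So they do not vanish there. The function $\frac14(t-3)(t-5)\disc f$ is given by $-16t^3+148t^2+\cdots$ in both cases, and this is proportional to neither of the two cubics.

Suppose that $D=\disc f=0$ at some point. This point is not one of $o,p,b_1,b_2$. By~\eqref{eq:transform}, $f$ is a multiple of $(x_0+ex_1)^2$ there. Comparing coefficients gives $e(t-3)=t-5$ and $e(t-7)=t-1$. So $t=4$ and $a=e=-1$, which contradicts~\eqref{eq:R1}.

(c) Put $u=24/s$ and $v=tu$. Then $B$ has the Weierstrass equation $v^2=6u^3-13u^2+12u$ with origin~$o$, and
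\[
 \tfrac{8}{27}\Theta=17u^3-102u^2-120u-640-36v(u-8).
\]
The norm of this function to $\Q(u)$ is an integral polynomial of degree six. Modulo~$5$ it reduces to $-u(u-1)(u^4+2u^2+u+2)$. The quartic factor has no root modulo~$5$ and is not a square. So the norm is squarefree, and the zeros of~$\Theta$ are simple. Finally, at $b_1$, $b_2$ and~$p$ the triple $(R,R',\Theta)$ takes the values $(-81,-3,2700)$, $(25,-9,-784)$ and $(36,-12,-2160)$.
\end{proof}

\begin{lem}\label{th:fibres}
The surface $X$ is smooth, and the fibres of~$\varphi$ are as follows.
\begin{enumerate}
\item[(a)] Every point outside $Z_R\cup Z_{R'}\cup\{b_1,b_2,p\}$ is good. Six of these points have fibres of type~$I_3$, and the others have smooth fibres.
\item[(b)] The six fibres over $Z_R\cup Z_{R'}$ are of type~$I_1$.
\item[(c)] The fibres over $b_1$ and $b_2$ are $2Q_1$ and $2Q_2$, where $Q_1$ and $Q_2$ are smooth cubics in the planes $x_1=y_1=0$ and $x_0=y_0=0$. The ideal of $Q_1$ in $X$ is generated near $Q_1$ by $x_1$ and~$y_1$.
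\item[(d)] The fibre over~$p$ is $Q_3+E_1+E_2+E_3$. Here $Q_3$ is a smooth cubic in the plane $3x_0+x_1=y_0-y_1=0$. The $E_i$ are $(-1)$-curves, embedded as disjoint lines that do not lie in this plane.
\end{enumerate}
\end{lem}
\begin{proof}
(a) At~$o$ we divide $f,g,k,l$ by~$t$, which does not change the quadrics~\eqref{eq:quadrics}. The datum becomes regular, and its discriminant $t^{-24}\Delta(\Phi)$ is a unit. So $o$ is good. At any other point with $D\neq0$, the assertion follows from \eqref{eq:ids}, \eqref{eq:Delta} and Lemma~\ref{th:zeros}.

Near a zero of~$D$ the function $\disc f=\disc g$ is a unit, so the datum is split with holomorphic coefficients. Since $m\ne0$, we may assume that $\lambda$ is a unit and $\mu$ is a unit times~$D$. By \eqref{eq:brackets} and~\eqref{eq:ids}, $D$ divides $\gamma\varepsilon$, $\alpha\beta$ and~$S$. Hence $\lambda\alpha\varepsilon\equiv1$ modulo~$D$. It follows that $\alpha$ and $\varepsilon$ are units, that $D$ divides $\beta$ and~$\gamma$, and that
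\[
 \Phi\equiv(\lambda\alpha\varepsilon-1)fg\equiv0 \pmod D .
\]
So $\Phi/D$ is regular. Its discriminant $(RR')^3\Theta$ vanishes to order at most one, and the point is good. The fibres of type~$I_3$ lie over the six zeros of~$\Theta$.

(b) By symmetry it is enough to treat a point of~$Z_R$. By Lemma~\ref{th:zeros} the datum is split near this point, and we may assume that $\varepsilon$ is a local parameter while $\alpha,\beta,\gamma,\lambda,\mu,S$ are units. For $\varepsilon=0$ we have
\[
 \Phi=x_+\bigl(\lambda\gamma\,x_+y_-l+x_-y_+(\mu\gamma\,l-y_-)\bigr).
\]
The second factor is irreducible of bidegree $(1,2)$, and it meets the line $x_+=0$ in two distinct points. By Lemma~\ref{th:cover}, $X$ is smooth at the points of the fibre with $x_+\neq0$ and $y\ne0$. These points form an \'etale triple cover of~$\C^*$.

By~\eqref{eq:quadrics}, any other point of the fibre has $z=0$. It therefore lies on one of the two lines $L_\pm=\{z=x_\pm=y_\pm=0\}$. The equations~\eqref{eq:quadrics} are linear in $(x_+,y_+)$, and also in $(x_-,y_-)$. Eliminating either pair gives the following relations on~$X$:
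\begin{align}
 \lambda\beta y_-^3+\mu\varepsilon x_-^3+\alpha\gamma z^3+Sx_-y_-z&=0,\label{eq:cubic1}\\
 \mu\alpha y_+^3+\lambda\gamma x_+^3+\beta\varepsilon z^3+Sx_+y_+z&=0.\label{eq:cubic2}
\end{align}
By~\eqref{eq:cubic2}, the points of the fibre on $L_-$ have $x_+y_+\neq0$. By~\eqref{eq:cubic1}, the only possible point on $L_+$ is the point $n$ given by $y_-=0$. It does lie on the fibre, because the fibre is compact.

Near $n$ put $x_-=1$. The first and third equations in~\eqref{eq:quadrics} express $x_+$ and $y_+$ as functions of $(\varepsilon,y_-,z)$. So $X$ is locally the hypersurface~\eqref{eq:cubic1}, which is smooth and whose fibre has a node at~$n$. The cover of $\C^*$ therefore has only two ends, so it is connected. The fibre is thus of type~$I_1$.

(c) Near $b_1$ put $\sigma^2=1/e$, and substitute $x_1=\sigma\tilde x_1$ and $y_1=\sigma\tilde y_1$. The datum becomes holomorphic in~$\sigma$. At $\sigma=0$ it is
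\begin{equation}\label{eq:b1}
 f=3x_0^2+\tilde x_1^2,\quad g=y_0^2+3\tilde y_1^2,\quad k=9x_0,\quad l=y_0,\quad m=\tilde x_1\tilde y_1-x_0y_0 .
\end{equation}
Its discriminant $(\sigma^2D)^{12}(RR')^3\Theta$ is a unit. So we obtain a smooth family $\widetilde X$ of sextics over the $\sigma$-disc.

At $\sigma=0$ the coefficients of $x_0^2y_0^2$ and $\tilde x_1^2\tilde y_1^2$ in~$\Phi$ are $-12$ and~$-3$. Hence neither of the pairs $(\tilde x_1,\tilde y_1)$ and $(x_0,y_0)$ has a common zero on the central fibre. It follows that the involution $\iota$ which changes the signs of $\sigma,\tilde x_1,\tilde y_1$ acts freely on~$\widetilde X$. It also follows that $(x_0,\sigma\tilde x_1,y_0,\sigma\tilde y_1,z)$ defines a morphism from $\widetilde X/\iota$ to~$X$.

The surface $\widetilde X/\iota$ is smooth, and its central fibre is twice an elliptic curve~$Q_1$. On~$Q_1$, the coordinates $x_0,y_0,z$ are nonzero sections of a line bundle of degree three. They have distinct $G$-characters, so they are independent and embed~$Q_1$ as a plane cubic. The coordinates $x_1$ and $y_1$ generate the ideal of~$Q_1$. So $\widetilde X/\iota\to X$ is an isomorphism near the fibre.

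Near $b_2$ put $\sigma^2=1/a$, $x_0=\sigma\tilde x_0$ and $y_0=\sigma\tilde y_0$. At $\sigma=0$ the datum is
\[
 f=x_1^2-\tilde x_0^2,\quad g=\tilde y_0^2-y_1^2,\quad k=5x_1,\quad l=-3y_1,\quad m=\tilde x_0\tilde y_0-x_1y_1 .
\]
The two coefficients of~$\Phi$ are now $16$ and~$1$, and the same argument applies.

(d) Put $\tau=1/t$. At~$p$ we have $a=-2t-9+O(\tau)$ and $3e=-2t+5+O(\tau)$. Substitute $3x_0+x_1=\tau\xi$ and $y_0-y_1=\tau\eta$. The datum becomes holomorphic, and at $\tau=0$ it is
\[
 f=48x_0^2,\qquad g=-16y_0^2,\qquad k=\xi-12x_0,\qquad l=\eta-4y_0,
\]
\[
 m=-16x_0y_0-\tfrac23\,\xi y_0-2x_0\eta .
\]
Its discriminant $(\tau^2D)^{12}(RR')^3\Theta$ is a unit. So we again obtain a smooth family $\widetilde X$ of sextics, which maps rationally to~$X$ by $(x_0,\tau\xi,y_0,\tau\eta,z)$.

The point $x_0=y_0=0$ lies on the central curve $\Phi=0$, and $z=f/l$ vanishes at the three points above it. These are the only base points of the map. At each of them the base ideal contains $\tau,x_0,y_0$, so it is the maximal ideal. Blow up the three points.

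The strict transform $Q_3$ of the central fibre is mapped by $x_0,y_0,z$, with degree $6-3=3$. As in~(c), it is embedded as a plane cubic. Each exceptional curve $E_i$ is embedded as a line that meets the plane of~$Q_3$ only at $E_i\cap Q_3$. Projection from this plane contracts $E_i$ to the value of $\xi/\eta$ at the $i$-th base point. These values are distinct, since they are nonzero and differ by cube roots of unity. So the three lines are disjoint, and the whole fibre is embedded. The blow-up is therefore isomorphic to $X$ near the fibre.
\end{proof}

Contracting the $E_i$ gives a relatively minimal elliptic surface with Euler number $6\cdot3+6\cdot1=24$. Hence $\chi=2$, $q=1$, $p_g=2$ and $K^2=-3$. By~\eqref{eq:canonical} the Kodaira dimension is one, and
\[
 H\cdot K=2\cdot6+3+3+3=21 .
\]
To find the degree we intersect with the plane $\Pi=\{x_1=y_1=0\}$.

\begin{lem}\label{th:plane}
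The scheme $\psi^{-1}(\Pi)$ is the disjoint union of $Q_1$ and nine reduced points. None of these points is mapped into~$\psi(Q_1)$.
\end{lem}
\begin{proof}
Over $b_1$ the scheme is $Q_1$, by Lemma~\ref{th:fibres}(c).

The group $G$ acts by translations on $Q_2$ and~$Q_3$. So its fixed point $x=y=0$ lies neither on the fibre over~$b_2$ nor on the fibre over~$p$. This point is the only point of~$\Pi$ in the plane of~$Q_2$. It is also the only point of~$\Pi$ on the three limit quadrics at~$p$, which are
\[
 (3x_0+x_1)^2=3z(y_0-y_1),\quad (y_0-y_1)^2=-z(3x_0+x_1),\quad 3x_0y_0+x_1y_1=0 .
\]
So neither fibre meets~$\Pi$.

The node of a fibre over $Z_R$ has $y=z=k(x)=0$. It could lie on $\Pi$ only if $3t-6=0$, whereas $t$ is irrational there. The same holds over~$Z_{R'}$, with $t-4$ in place of $3t-6$.

At all remaining points, $X$ is an \'etale triple cover of an open subset of the surface $\Phi/D=0$. This surface meets $B\times\{x_1=y_1=0\}$ in the scheme $N=0$. At~$o$ the local equation is $\Phi/(t^2D)$, and $N/t^2$ is a unit. So we obtain nine reduced points, lying over~$Z_N$.

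Eliminating $\tilde x_1$ and $\tilde y_1$ from the quadrics of~\eqref{eq:b1} gives
\[
 3(z^2+x_0y_0)^2=(zy_0-3x_0^2)(9zx_0-y_0^2).
\]
Hence $\psi(Q_1)$ is the cubic
\begin{equation}\label{eq:Q1}
 27x_0^3+y_0^3+3z^3-3x_0y_0z=0 .
\end{equation}
At the nine points we have $x_0y_0\ne0$ and
\[
 (t-3-a)x_0^2=(t-4)zy_0,\qquad (t-3+a)y_0^2=(3t-6)zx_0,\qquad ax_0y_0=z^2 .
\]
The function $a$ has degree two and is defined over~$\Q$, so it does not vanish on~$Z_N$. Thus $z\neq0$, and the left side of~\eqref{eq:Q1} equals $3x_0y_0z\,\Psi$, where
\[
 \Psi=\frac{9(t-4)}{t-3-a}+\frac{t-2}{t-3+a}+a-1 .
\]
Since $Z_N$ is a Galois orbit, it suffices to show that $\Psi\ne0$ at one of its points over~$\Q_{11}$. The cubic defining $Z_N$ has the simple root $t\equiv8$ modulo~$11$. At the corresponding $11$-adic point we have $s\equiv3$, $a\equiv-2$ and $\Psi\equiv1$.
\end{proof}

The pencil spanned by $x_1$ and $y_1$ thus has fixed part $Q_1$ and nine further base points, so $(H-Q_1)^2=9$. Since $H\cdot Q_1=3$ and $Q_1^2=0$, we get $d=15$ and $\pi=19$.

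\begin{lem}\label{th:finite}
The set $Z(\psi)$ is finite.
\end{lem}
\begin{proof}
The map $\psi$ embeds every fibre of~$\varphi$. It contracts no horizontal curve, since $\psi(Q_1)$ and $\psi(Q_2)$ are disjoint. So $\psi$ is finite, $d\psi$ has rank at least one everywhere, and the two projections $Z(\psi)\to X$ are finite. Their common image is the closed set of points at which $d\psi$ is not injective or which share their image with another point. We call these points \emph{bad}, and we must show that no irreducible curve~$\Gamma$ consists of bad points.

By Lemmas~\ref{th:fibres}(c) and~\ref{th:plane}, no point of $Q_1$ is bad. Every horizontal curve meets~$Q_1$. So $\Gamma$ lies in the fibre over some point $b\neq b_1$.

The third quadric in~\eqref{eq:quadrics} moves in the net spanned by
\[
 x_0y_0,\qquad x_0y_1+x_1y_0-z^2,\qquad x_1y_1,
\]
with coefficients $(a:1:e)$. These coefficients embed $B$ as a plane cubic. We claim that $\psi(\Gamma)$ lies on two independent quadrics of the net.

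If $d\psi$ has a kernel along~$\Gamma$, this kernel is not tangent to the fibre. Then $\psi(\Gamma)$ lies on the quadric at~$b$ and on its derivative along~$B$. Otherwise $\psi(\Gamma)=\psi(\Gamma')$ for a second curve $\Gamma'$ of bad points. This curve lies in a fibre over some $b'\ne b$, and $\psi(\Gamma)$ lies on the quadrics at $b$ and~$b'$. This proves the claim.

In particular some nonzero combination of $x_0y_0$ and $x_1y_1$ vanishes on~$\Gamma$. If $b\notin\{b_2,p\}$, this is impossible, because $\rho(\Gamma)$ is dense in an irreducible curve of bidegree $(2,2)$, $(1,2)$ or $(2,1)$. The curves $Q_2$ and $Q_3$ are excluded too, because each of their planes lies on only one quadric of the net.

Only the lines $E_i$ remain. At the node $E_i\cap Q_3$ the fibre has a two-dimensional tangent space, so $d\psi$ is injective there, and hence generically along~$E_i$. The second curve $\Gamma'$ would then be some $E_j$ with $j\neq i$. But these lines are disjoint in~$\P^4$.
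\end{proof}

Finally, the number~\eqref{eq:dpf} is
\[
 225-150-105+6+24=0 .
\]
By Proposition~\ref{th:dpf}, $\psi$ is an embedding. This proves the theorem.
\end{proof}

\section{The surfaces of degree $12$}
The surfaces in the next theorem exist by \cite[Theorem~3.1]{ar}. Part~(ii) is conjectured in the last remark of~\cite{ar}, and part~(iii) answers the question raised in the remark before it.

\begin{thm}\label{th:twelve}
Let $X\subset\P^4$ be a smooth surface with $d=12$, $\pi=13$, $p_g=3$ and $q=1$.
\begin{enumerate}
\item[(i)] The surface $X$ is a minimal elliptic surface over an elliptic curve~$B$. There is an indecomposable bundle $\EE$ of rank two and degree three on~$B$ such that $X$ is the complete intersection of two divisors of $|\OO(2)|$ in $\P(\OO_B^{2}\oplus\EE)$, embedded by $|\OO(1)|$.
\item[(ii)] We have $\h^1\II_X(2)=1$.
\item[(iii)] The surface $X$ is the dependency locus of two sections of a rank three vector bundle on~$\P^4$ with Chern classes $(5,12,12)$.
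\end{enumerate}
These surfaces form an irreducible rational family of dimension~$47$.
\end{thm}
\begin{proof}
We have $H\cdot K=12$, and the vanishing of~\eqref{eq:dpf} gives $K^2=0$. Suppose that $X$ is of general type, and let $K_0$ be the pull-back of the canonical class of its minimal model. Debarre's inequality for minimal irregular surfaces of general type~\cite{debarre} gives $K_0^2\ge2p_g=6$. So $X$ is obtained by at least six blow-ups, and $H\cdot K_0\le6$. This contradicts the Hodge index inequality $(H\cdot K_0)^2\geq72$.

As $p_g=3$ and $K^2=0$, the surface $X$ is therefore minimal and elliptic. Let $\varphi:X\to B$ be its fibration. The base has genus $q=1$, and by~\eqref{eq:canonical} the fibres have degree at most~$4$. A curve of arithmetic genus one has degree at least three, so there are no multiple fibres. Hence $K=\varphi^*\LL$ with $\deg\LL=3$, and the fibres have degree~$4$.

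(i) Put $\VV=\varphi_*\OO_X(H)$ and $\VV_2=\varphi_*\OO_X(2H)$. The higher direct images vanish. So $\VV$ has rank~$4$ and degree $\chi(\OO_X(H))=3$, and $\VV_2$ has rank~$8$ and degree $\chi(\OO_X(2H))=15$. By Severi's theorem~\cite{severi}, a nondegenerate smooth surface in~$\P^4$ other than the Veronese surface is linearly normal. Thus $\h^0\VV=5$. No fibre lies in a plane, since plane quartics have arithmetic genus three. So $\VV$ is globally generated.

An indecomposable bundle of degree $n$ on~$B$ has $n$ independent sections if $n>0$, at most one if $n=0$, and none if $n<0$~\cite{atiyah}. It follows that $\VV=\OO_B^2\oplus\EE$, where $\EE$ has rank two and degree three and has no trivial summand. Being globally generated, $\EE$ has no summand of degree one either, so it is indecomposable.

The subspace $\H^0\EE\subset\H^0\OO_X(H)$ defines a line $L\subset\P^4$, which lies in the hyperplane spanned by each fibre. A general fibre does not meet~$L$, for otherwise $L$ would be a rational curve on $X$ dominating~$B$.

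Let $\WW$ be the kernel of the map $S^2\VV\to\VV_2$. This map is generically surjective and $\deg S^2\VV=15$. So $\WW$ has rank two and $\deg\WW\geq0$, with equality only if the map is surjective. Restriction of quadrics to~$L$ gives a map
\[
 \WW\longrightarrow S^2(\OO_B^2)=\OO_B^3 .
\]
It is generically injective, because a general fibre is the base curve of its pencil of quadrics and does not meet~$L$. Hence $\deg\WW=0$, and $\WW\simeq\OO_B^2$ maps isomorphically onto a direct summand of~$\OO_B^3$.

The two sections of~$\WW$ therefore restrict to the same base point free pencil on~$L$ in every fibre of~$\P(\VV)$. So in every fibre they cut out a curve of degree four and arithmetic genus one. This curve contains the fibre of~$X$ and has the same Hilbert polynomial, so the two are equal.

(ii) The splitting above gives
\[
 \VV_2\simeq S^2\VV/\WW\simeq\OO_B\oplus\EE^{\oplus2}\oplus S^2\EE .
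\]
The bundles $\EE$ and $S^2\EE$ are semistable of positive degree. So $\h^2\II_X(2)=\h^1\VV_2=1$. The surface lies on no quadric, because no smooth curve of degree~$12$ on a quadric surface has genus~$13$. Since $\chi(\II_X(2))=0$ and $\h^3\II_X(2)=0$, we obtain $\h^1\II_X(2)=1$.

(iii) Two general sections of $\LL$ have no common zero, so they generate~$\omega_X$. Under the isomorphism $\Ext^1(\II_X(5),\OO)\simeq\H^0\omega_X$ they define an extension
\[
 0\longrightarrow\OO^2\longrightarrow\FF\longrightarrow\II_X(5)\longrightarrow0
\]
in which $\FF$ is locally free. We have $c_1(\FF)=5$ and $c_2(\FF)=12$. Each of the two sections of~$\FF$ vanishes along a canonical curve of~$X$, so $c_3(\FF)=H\cdot K=12$.

It remains to count parameters. The kernel of $\H^0\EE\otimes\OO_B\to\EE$ embeds $B$ as a cubic in the plane of hyperplanes through~$L$. This cubic determines $\VV$ as a quotient of~$\OO_B^5$. So $X$ determines, and is determined by, a line~$L$, a smooth plane cubic, and a pencil in the $18$-dimensional space $\H^0S^2\VV$. Such triples form an irreducible rational variety of dimension $6+9+32=47$.

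The triples whose complete intersection is flat over~$B$, smooth, and embedded in~$\P^4$ form an open subset. For them adjunction gives $K=\varphi^*\det\VV$, so the surface has the stated invariants. This subset is nonempty by~\cite{ar}.
\end{proof}

\begin{rem}
These results do not classify the irregular properly elliptic surfaces in~$\P^4$. We do not know whether there is one with $q\geq2$, or a minimal one outside the family of Theorem~\ref{th:twelve}. We have also not determined the dimension of the Hilbert scheme at the surface of Theorem~\ref{th:main}.
\end{rem}

\end{document}
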